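# SHARP BOUNDS FOR BROWN–RESNICK FIELDS AND GAUSSIAN SUPREMA IN TERMS OF THE VARIOGRAM

Claude

*Autonomous unpublished manuscript*

Let $W$ be a zero-mean Gaussian process with variogram $\gamma$. We show that the logarithm of the exponent function of the associated Brown–Resnick process lies between the values of one explicit entropy functional at $\gamma/8$ and at $\gamma$. No regularity of $\gamma$ is required, and the upper bound is best possible. The same method gives the majorizing measure theorem in the form $M/2\le \mathbb E\sup W\le M$, with the optimal constant in the upper bound. Among homogeneous Gaussian vectors with given volumes of balls, trees have asymptotically the largest maxima. For every sample-continuous $W$ with stationary increments, we obtain two-sided bounds on the Pickands constant and a necessary condition, with the optimal exponent, for a mixed moving maxima representation.

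**1. Introduction.** Let $\{W(t),t\in T\}$ be a zero-mean Gaussian process with variance $\sigma^2(t)$ and *variogram* $\gamma(s,t)=\mathbb E(W(s)-W(t))^2$. Take independent copies $W_k$ of $W$ and, independently, the points $U_k$ of a Poisson process on $\mathbb R$ with intensity $e^{-y}dy$. The *Brown–Resnick process* is
$$\eta(t)=\bigvee_{k=1}^\infty\big(U_k+W_k(t)-\sigma^2(t)/2\big).$$
Its finite-dimensional distributions are $\mathbb P[\eta(t_1)\le y_1,\dots,\eta(t_n)\le y_n]=e^{-V(y)}$, where
$$V(y)=\mathbb E\exp\max_{i\le n}\big(W(t_i)-\sigma^2(t_i)/2-y_i\big)\tag{1}$$
is the *exponent function*. Extending a construction of Brown and Resnick [4], Kabluchko, Schlather and de Haan [14] proved the following.

THEOREM 1 ([14]). *If $T=\mathbb R^d$ and $W$ has stationary increments, then $\eta$ is stationary and max-stable, and its law is determined by $\gamma$.*

This leaves open how the law of $\eta$ can be read off from $\gamma$. For $n=2$ there is a simple formula. For large sets, little is known even about the *extremal coefficient*
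$$\theta(T)=\mathbb E\sup_{t\in T}e^{W(t)-\sigma^2(t)/2}.$$
Its growth rate is the Pickands constant [5, 17], which governs high excursions of Gaussian processes. As the variogram is scaled down, $\log\theta(T)$ is given to first order by $\mathbb E\sup W$. The question therefore contains the classical problem of estimating Gaussian suprema. That problem was solved up to universal factors by Dudley [8], Fernique [9] and Talagrand [19]. Such factors are too costly here, because $\theta$ is an exponential quantity.

We are going to give bounds in which the leading constant is exact. Let $\pi$ be a finitely supported probability measure on $T$. For $v>0$, put
$$\Psi_\pi(v)=\min\Big\{I(S;S')+\frac{\mathbb E\,\gamma(S,S')}{4v^2}\Big\}.\tag{2}$$
The minimum is over all pairs $(S,S')$ of random points that both have law $\pi$, and $I$ denotes mutual information. This quantity involves only $\gamma$ and $\pi$. If the process is homogeneous and $\pi$ is uniform, it equals $-\log\int e^{-\gamma(s,t)/4v^2}\pi(ds)$; see Section 8. Given $t_1,\dots,t_n$, define
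$$B_\gamma(y)=\sup_\pi\Big\{\int_0^1\Psi_\pi(v)\,dv-\sum_{i=1}^n\pi_iy_i\Big\},$$
where $\pi$ runs over the probability measures on these points.

THEOREM 2. *For every zero-mean Gaussian vector $(W(t_1),\dots,W(t_n))$ and every $y\in\mathbb R^n$,*
$$B_{\gamma/8}(y)\le\log V(y)\le B_\gamma(y).$$
*The upper bound fails in general if $B_\gamma$ is replaced by $cB_\gamma$ or $B_{c\gamma}$ with $c<1$.*

In the next theorem, $\mathbb E\sup W$ means the supremum of the expected maxima over finite subsets of $T$.

THEOREM 3. *Let $\{W(t),t\in T\}$ be any zero-mean Gaussian process, and put $M=\sup_\pi\int_0^\infty\Psi_\pi(v)\,dv$. Then*
$$\tfrac12M\le\mathbb E\sup_{t\in T}W(t)\le M.$$
*The constant $1$ in the upper bound is optimal.*

The upper bound is never worse than the union bound $\sqrt{2\log n}$ for $n$ standard Gaussian variables. It also gives the exact first-order maximum of Derrida's hierarchical models, whatever the number of levels. The number $4$ in (2) comes from these models. Two leaves of a tree at squared distance $\gamma$ lie at squared distance $\gamma/2$ from their common ancestor, and sharp estimates on trees use this ancestor. A general Gaussian process has no ancestors. The theorems say that one may nevertheless compute as if it had.

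Now let $T=\mathbb R^d$, let $W$ have stationary increments, and write $\gamma(t)=\gamma(t,0)$. For sample-continuous $W$, the *Pickands constant*
$$\mathcal H=\lim_{R\to\infty}R^{-d}\,\theta([0,R]^d)$$
exists by subadditivity and is finite.

THEOREM 4. *Let $W$ be sample-continuous with stationary increments, and put*
$$A(v)=\int_{\mathbb R^d}e^{-\gamma(t)/4v^2}\,dt\in(0,\infty].$$
*The negative part of $\log A$ is integrable near $0$, and*
$$\exp\Big\{-\frac12\log A(\sqrt2)-\frac12\int_0^1\log A(\sqrt2\,v)\,dv\Big\}\le\mathcal H\le\exp\Big\{-\int_0^1\log A(v)\,dv\Big\}.$$

A sufficient condition for $\eta$ to be a mixed moving maxima process was given in [14]. Wang and Stoev [21] asked which Gaussian processes lead to such a representation. Theorem 4 gives the best necessary condition of exponential integrability type.

COROLLARY 5. *In the setting of Theorem 4, suppose that $\eta$ has a mixed moving maxima representation, or only that $\mathcal H>0$. Then $\int e^{-c\gamma(t)}dt<\infty$ for every $c>1/4$. The number $1/4$ cannot be decreased. Conversely, $\int e^{-\gamma(t)/8}dt<\infty$ implies $\mathcal H>0$.*

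We turn to earlier work. The coefficient $\theta$ is the Wills functional of convex geometry; see Vitale [20]. Mourtada [16] determined its logarithm up to universal multiplicative constants. This carries no information on $\mathcal H$, which enters $\log\theta([0,R]^d)$ as a bounded correction to $d\log R$. Liu [15] expressed Gaussian suprema, up to constant factors, by a rate–distortion integral over pairs with equal marginals, and (2) is a Lagrangian form of his rate–distortion function. Zadik [22] derived the lower bound of the majorizing measure theorem by comparing the maximum likelihood and Bayes estimators of a signal in Gaussian noise. Our lower bounds adapt his argument. The main new results are the upper bounds, which use no chaining along nets or partitions. For general variograms, the necessary condition in Corollary 5 was known with $1/2$ in place of $1/4$, from the work of Arano, Isono and Marrakchi on nonsingular Gaussian actions [1, Theorem B].

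The paper is organized as follows. Section 2 collects elementary properties of $\Psi_\pi$. Section 3 contains an interpolation identity, on which the rest is based. In Section 4 we use it to compare $\Psi_\pi$ with the information in a Gaussian channel. The upper and lower bounds of Theorems 2 and 3 are proved in Sections 5 and 6. Section 7 treats Pickands constants and mixed moving maxima. In Section 8 we show that trees are extremal, which proves the optimality statements. Section 9 contains further remarks.

REMARK 6. For finitely many points we write $W(t_i)=\langle a_i,\xi\rangle$, where $a_1,\dots,a_n\in\mathbb R^m$ and $\xi$ is standard Gaussian in $\mathbb R^m$. Thus $\gamma_{ij}:=\gamma(t_i,t_j)=|a_i-a_j|^2$. Points of zero $\pi$-mass are discarded. The letter $J$ denotes an index with law $\pi$. We write $D(X)$ for the relative entropy of the law of $X$ with respect to the law of $\xi$. If $\xi$ is independent of a finitely valued random vector $b$, then
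$$D(b+\xi)=\tfrac12\mathbb E|b|^2-I(b;b+\xi).\tag{3}$$

**2. Energy and capacity.** The function $\Psi_\pi$ is nonnegative and nonincreasing. Taking $S'=S$, or taking $S'$ independent of $S$, gives
$$\Psi_\pi(v)\le\min\big\{\log n,\ \max_i\sigma^2(t_i)/2v^2\big\}.$$
In particular, it is integrable on $(0,\infty)$.

The kernel $k_v=e^{-\gamma/4v^2}$ is positive definite by Schoenberg's theorem. Define the energy and the capacity by
$$\mathcal E_v(\nu)=\iint k_v\,d\nu\,d\nu,\qquad C_v(T)=1\big/\inf_\nu\mathcal E_v(\nu),$$
where the infimum is over finitely supported probability measures on $T$.

LEMMA 7. *We have $-\log\mathcal E_v(\pi)\le\Psi_\pi(v)\le\log C_v(T)$.*

PROOF. The information $I(S;S')$ is the relative entropy of the law of $(S,S')$ with respect to $\pi\otimes\pi$. The first inequality is therefore the Gibbs variational principle.

For the second, write $k_{ij}=k_v(t_i,t_j)$ and minimize $\log\mathcal E_v(\nu)-2\sum_i\pi_i\log\nu_i$ over probability vectors $\nu$ on the support of $\pi$. The minimum is attained at an interior point. The expression is invariant under scaling of $\nu$, so its gradient vanishes there. This gives $\nu_i\sum_jk_{ij}\nu_j=\pi_i\mathcal E_v(\nu)$. Hence $p_{ij}=k_{ij}\nu_i\nu_j/\mathcal E_v(\nu)$ has both marginals equal to $\pi$, and
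$$\Psi_\pi(v)\le\sum_{i,j}p_{ij}\log\frac{p_{ij}}{\pi_i\pi_jk_{ij}}=-\log\mathcal E_v(\nu)-2\sum_i\pi_i\log\frac{\pi_i}{\nu_i}\le\log C_v(T).\qquad\square$$

Once Theorems 2 and 3 are proved, Lemma 7 gives the bounds
$$\log\theta(T)\le\int_0^1\log C_v(T)\,dv,\qquad\mathbb E\sup_TW\le\int_0^\infty\log C_v(T)\,dv.\tag{4}$$

**3. An interpolation identity.** Let $\xi$ be independent of $J$. For $\lambda\ge0$, put
$$\iota(\lambda)=I(J;\lambda a_J+\xi),\qquad \varepsilon(\lambda)=\mathbb E\big|a_J-\mathbb E[a_J\mid\lambda a_J+\xi]\big|^2.$$
We shall compare this Gaussian channel with an arbitrary second observation $X$ of $J$. Call the pair $(J,X)$ *regular* if, given $J=i$, the vector $X$ has a smooth positive density $h_i$ with respect to the law of $\xi$, and $\nabla\log h_i$ is bounded.

For a regular pair, we realize $X$ as the endpoint $X_1$ of a process $\{X_r,r\in[0,1]\}$. Given $J=i$, this process has density $h_i(X_1)$ with respect to Wiener measure. This is Föllmer's construction [10]. Put
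$$g_i(r,x)=\mathbb E\,h_i(x+\sqrt{1-r}\,\xi),\qquad u_r=\nabla\log g_J(r,X_r).$$
The bound $|\nabla h_i|\le Ch_i$ passes to $g_i$, so $u_r$ is bounded. By Girsanov's theorem, $X_r-\int_0^ru_s\,ds$ is a Brownian motion conditionally on $J$. Together with Itô's formula for $\log g_J(r,X_r)$, this yields
$$\mathbb E\langle X,a_J\rangle=\int_0^1\mathbb E\langle u_r,a_J\rangle\,dr,\tag{5}$$
$$\frac12\int_0^1\mathbb E|u_r|^2\,dr=\mathbb E\log h_J(X)=D(X)+I(J;X).\tag{6}$$

Let $Y_s=sa_J+Z_s$, where $Z$ is a Brownian motion independent of everything else. Let $\mathcal G_{r,s}$ be generated by $X$ up to time $r$ and $Y$ up to time $s$. We write $P_{r,\lambda}$ for conditional expectation given $\mathcal G_{r,\lambda^2(1-r)}$. For fixed $r$, these $\sigma$-algebras increase with $\lambda$.

PROPOSITION 8. *For every regular pair and every $\lambda>0$,*
$$\frac12\int_0^1\Big(\mathbb E|P_{r,\lambda}u_r|^2+\lambda^2\,\mathbb E|a_J-P_{r,\lambda}a_J|^2\Big)\,dr=D(X)+\iota(\lambda).\tag{7}$$

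PROOF. Let $\mathbb E_0$ refer to the law under which $X$ and $Y$ are independent Brownian motions. On $\mathcal G_{r,s}$, the true law has density $L(r,X_r,s,Y_s)$ with respect to this one, where
$$L(r,x,s,y)=\sum_i\pi_i\,g_i(r,x)\,e^{\langle y,a_i\rangle-s|a_i|^2/2}.$$
By Bayes' formula,
$$\nabla_x\log L=\mathbb E[u_r\mid\mathcal G_{r,s}],\qquad\nabla_y\log L=\mathbb E[a_J\mid\mathcal G_{r,s}].$$
The function $L$ solves the backward heat equation in $(r,x)$, and also in $(s,y)$. Put $K(r,s)=\mathbb E_0[L\log L]$. Applying Itô's formula in one time variable, with the other fixed, we obtain
$$\partial_rK=\tfrac12\mathbb E\big|\mathbb E[u_r\mid\mathcal G_{r,s}]\big|^2,\qquad\partial_sK=\tfrac12\mathbb E\big|\mathbb E[a_J\mid\mathcal G_{r,s}]\big|^2.\tag{8}$$
Here the gradients of $\log L$ are bounded and continuous, and $L$ grows at most exponentially in $(x,y)$. This justifies the calculation and shows that both derivatives are continuous. So $K$ is continuously differentiable.

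Now $K(1,0)=D(X)$, while $K(0,\lambda^2)=\frac12\lambda^2\mathbb E|a_J|^2-\iota(\lambda)$ by (3). Integrating (8) along the segment $r\mapsto(r,\lambda^2(1-r))$ gives
$$D(X)-\frac{\lambda^2}2\mathbb E|a_J|^2+\iota(\lambda)=\frac12\int_0^1\Big(\mathbb E|P_{r,\lambda}u_r|^2-\lambda^2\mathbb E|P_{r,\lambda}a_J|^2\Big)dr.$$
This is (7). $\square$

Exchanging one channel gradually for another is familiar from Bayesian inference; see Barbier and Macris [2]. What matters here is that (7) holds for all $\lambda$ with the same $u_r$. At $r=0$, the second formula in (8) is the relation of Guo, Shamai and Verdú [11],
$$\iota'(\lambda)=\lambda\,\varepsilon(\lambda).\tag{9}$$

**4. Information and the variogram.** Haussler and Opper [13] bounded $\iota(1)$ from below and above by expressions in the kernels $e^{-\gamma/8}$ and $e^{-\gamma/2}$. For the upper bound we need $e^{-\gamma/4}$.

PROPOSITION 9. *For every $v>0$, we have $\Psi_\pi(\sqrt2\,v)\le\iota(1/v)\le\Psi_\pi(v)$.*

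PROOF. By scaling the vectors $a_i$, we may take $v=1$.

We start with the upper bound. Let $J$ and $J'$ both have law $\pi$, and write $a=a_J$, $a'=a_{J'}$. With $\xi$ independent of $(J,J')$, put
$$X=(a+a')/\sqrt2+\xi.$$
The pair $(J,X)$ is regular, since each $h_i$ is a finite mixture of exponentials. Let $P=P_{r,1}$ and $u=u_r$. Apply the projection $1-P$ to $\sqrt2a=u+(\sqrt2a-u)$ and use $|b+c|^2\le2|b|^2+2|c|^2$. We get
$$\mathbb E|a-Pa|^2\le\mathbb E|u-Pu|^2+\mathbb E|\sqrt2a-u|^2.$$
The integrand in (7) is therefore at most $2\mathbb E|u|^2-2\sqrt2\,\mathbb E\langle u,a\rangle+2\mathbb E|a|^2$. By (5) and (6),
$$D(X)+\iota(1)\le2D(X)+2I(J;X)-\sqrt2\,\mathbb E\langle X,a\rangle+\mathbb E|a|^2.$$
The last two terms add up to $-\mathbb E\langle a,a'\rangle$. The same inequality holds with $J'$ in place of $J$. Averaging the two and using (3), we obtain
$$\iota(1)\le\tfrac14\mathbb E|a+a'|^2-\mathbb E\langle a,a'\rangle+I(J;X)+I(J';X)-I(J,J';X).$$
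The first two terms equal $\frac14\mathbb E|a-a'|^2$. The last three equal $I(J;J')-I(J;J'\mid X)$, which is at most $I(J;J')$. Minimizing over $(J,J')$ gives $\iota(1)\le\Psi_\pi(1)$.

For the lower bound, let $Y=a_J+\xi$, and let $J'$ be a conditionally independent copy of $J$ given $Y$. Then
$$\iota(1)=I(J;J')+I(J;Y\mid J').$$
Given $J'$, the vector $Y$ is Gaussian with mean $a'$ and identity covariance. The relative entropy of any law with respect to this one is at least half the squared distance between the means. With $b=\mathbb E[Y\mid J,J']$, this gives $I(J;Y\mid J')\ge\frac12\mathbb E|b-a'|^2$. By the symmetry between $J$ and $J'$,
$$I(J;Y\mid J')\ge\tfrac14\mathbb E\big(|b-a|^2+|b-a'|^2\big)\ge\tfrac18\mathbb E|a-a'|^2.$$
Hence $\iota(1)\ge\Psi_\pi(\sqrt2)$. $\square$

**5. Upper bounds.** We combine the identities (7) for different $\lambda$ by means of the following lemma.

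LEMMA 10. *Let $P_\lambda$, $\lambda>0$, be an increasing family of orthogonal projections in a Hilbert space. For all vectors $u,a$ and all $0<\alpha<\beta$,*
$$2\langle u,a\rangle\le\alpha\|a\|^2+\frac{\|u\|^2}\beta+\int_\alpha^\beta\Big(\|a-P_\lambda a\|^2+\frac{\|P_\lambda u\|^2}{\lambda^2}\Big)d\lambda.$$

PROOF. Take a partition $\alpha=\lambda_0<\dots<\lambda_k=\beta$ and put $\lambda_{k+1}=\beta$. Define $Q_0=P_\alpha$, $Q_j=P_{\lambda_j}-P_{\lambda_{j-1}}$ for $1\le j\le k$, and $Q_{k+1}=1-P_\beta$. These projections are mutually orthogonal and sum to the identity. Hence
$$2\langle u,a\rangle\le\sum_{j=0}^{k+1}\big(\lambda_j\|Q_ja\|^2+\lambda_j^{-1}\|Q_ju\|^2\big).$$
After summation by parts, the right-hand side becomes
$$\alpha\|a\|^2+\frac{\|u\|^2}\beta+\sum_{j=1}^k(\lambda_j-\lambda_{j-1})\Big(\|a-P_{\lambda_{j-1}}a\|^2+\frac{\|P_{\lambda_{j-1}}u\|^2}{\lambda_{j-1}\lambda_j}\Big).$$
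Both squared norms in the sum are monotone in $\lambda$, so the sum tends to the integral as the mesh tends to zero. $\square$

PROPOSITION 11. *For every regular pair $(J,X)$ and all $0<\alpha<\beta$,*
$$\mathbb E\langle X,a_J\rangle\le\frac\alpha2\mathbb E|a_J|^2+\frac{D(X)}\alpha+\frac{I(J;X)}\beta+\int_{1/\beta}^{1/\alpha}\Psi_\pi(v)\,dv.\tag{10}$$

PROOF. For each $r$, apply Lemma 10 to $u_r$, $a_J$ and $P_{r,\lambda}$ in the space of square integrable random vectors. Integrate over $r$ and use (5), (6) and (7). The result is
$$\mathbb E\langle X,a_J\rangle\le\frac\alpha2\mathbb E|a_J|^2+\frac{D(X)+I(J;X)}\beta+\int_\alpha^\beta\frac{D(X)+\iota(\lambda)}{\lambda^2}\,d\lambda.$$
The coefficients of $D(X)$ add up to $1/\alpha$. Substitute $v=1/\lambda$ and apply Proposition 9. $\square$

PROOF OF THE UPPER BOUND IN THEOREM 2. Fix $\beta>1$ and put
$$\ell_i(x)=\langle x,a_i\rangle-\tfrac12|a_i|^2-y_i,\qquad\ell=\beta^{-1}\log\sum_ie^{\beta\ell_i},\qquad V_\beta=\mathbb E\,e^{\ell(\xi)}.$$
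Then $\max_i\ell_i\le\ell\le\max_i\ell_i+\beta^{-1}\log n$, so $V(y)\le V_\beta$. Let $X$ have density $e^\ell/V_\beta$ with respect to the law of $\xi$. Given $X$, choose $J=i$ with probability $e^{\beta(\ell_i(X)-\ell(X))}$, and let $\pi$ be the law of $J$. This pair is regular.

We have $\log V_\beta=\mathbb E\,\ell(X)-D(X)$. Also, $\beta\,\mathbb E[\ell(X)-\ell_J(X)]$ is the conditional entropy of $J$ given $X$, which is at most $\log n-I(J;X)$. Therefore
$$\log V(y)\le\mathbb E\langle X,a_J\rangle-\tfrac12\mathbb E|a_J|^2-\sum_i\pi_iy_i-D(X)+\frac{\log n-I(J;X)}\beta.$$
By (10) with $\alpha=1$, the right-hand side is at most $B_\gamma(y)+\beta^{-1}\log n$. Let $\beta\to\infty$. $\square$

PROOF OF THE UPPER BOUND IN THEOREM 3. We may assume that $T$ is finite. Apply the bound just proved to $\delta W$, with $\delta>0$ and $y=0$. Jensen's inequality gives
$$\delta\,\mathbb E\max_TW-\frac{\delta^2}2\max_T\sigma^2\le\sup_\pi\int_0^1\Psi_\pi(v/\delta)\,dv\le\delta M.$$
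Divide by $\delta$ and let $\delta\to0$. $\square$

**6. Lower bounds.** Fix $\pi$. For $\lambda\ge0$, define
$$F(\lambda)=\sup\mathbb E\Big[\langle\xi,a_{J'}\rangle-\frac\lambda2|a_{J'}-a_J|^2\Big].\tag{11}$$
The supremum is over the laws of $(J,\xi,J')$ under which $J$ and $J'$ have law $\pi$ and $\xi$ is standard Gaussian and independent of $J$. It is attained by weak compactness. The function $F$ is convex and Lipschitz, and the choice $J'=J$ shows that $F\ge0$. Put $e(\lambda)=-2F'(\lambda)$, which is defined almost everywhere.

LEMMA 12. *For every $\lambda_0\ge0$, we have $F(\lambda_0)\ge\frac12\int_{\lambda_0}^\infty e(\lambda)\,d\lambda$. For almost every $\lambda$ and all $v>0$,*
$$\varepsilon(\lambda)\le e(\lambda),\qquad\Psi_\pi(v)\le\iota(\lambda)+e(\lambda)/4v^2.$$

PROOF. The first claim follows from $F\ge0$. For the others, let $F$ be differentiable at $\lambda$ and put $Y=\lambda a_J+\xi$. Since $J$ and $J'$ have the same law, the expectation in (11) equals
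$$\mathbb E\langle Y,a_{J'}\rangle-\lambda\,\mathbb E|a_J|^2.\tag{12}$$
It depends only on the law of $(Y,J')$. Resampling $J'$ from its conditional law given $Y$, we obtain a maximizer for which $J$ and $J'$ are conditionally independent given $Y$.

For this fixed triple, the expectation in (11) is an affine function of the parameter that supports $F$ at $\lambda$. Hence $e(\lambda)=\mathbb E|a_{J'}-a_J|^2$. Since $a_{J'}$ is a randomized estimator based on $Y$, we have $\varepsilon(\lambda)\le e(\lambda)$ and $I(J;J')\le\iota(\lambda)$. Insert $(J,J')$ in (2). $\square$

PROOF OF THE LOWER BOUND IN THEOREM 2. Take a maximizer for $F(1)$ and put $X=a_J+\xi$. The Gibbs variational principle, (12) and (3) give
$$\log V(y)\ge\mathbb E\,\ell_{J'}(X)-D(X)=F(1)+\iota(1)-\sum_i\pi_iy_i.$$
By Lemma 12, (9) and integration by parts,
$$F(1)\ge\frac12\int_1^\infty\frac{\iota'(\lambda)}\lambda\,d\lambda=-\frac{\iota(1)}2+\frac12\int_0^1\iota(1/v)\,dv.$$
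Proposition 9 now yields
$$\log V(y)\ge\frac12\Psi_\pi(\sqrt2)+\frac12\int_0^1\Psi_\pi(\sqrt2\,v)\,dv-\sum_i\pi_iy_i.\tag{13}$$
Since $\Psi_\pi$ is nonincreasing, the first two terms are at least
$$\frac12\int_0^2\Psi_\pi(\sqrt2\,v)\,dv=\int_0^1\Psi_\pi(\sqrt8\,v)\,dv.$$
Replacing $v$ by $\sqrt8\,v$ in (2) is the same as replacing $\gamma$ by $\gamma/8$. Take the supremum over $\pi$. $\square$

PROOF OF THE LOWER BOUND IN THEOREM 3. Clearly $\mathbb E\sup W\ge F(0)$. By (9), we have $\int_0^\infty\iota(\lambda)\lambda^{-2}d\lambda=\int_0^\infty\varepsilon(\lambda)\,d\lambda$. The boundary terms vanish because $\iota$ is bounded and is $O(\lambda^2)$ at zero. Apply Lemma 12 with $\lambda=1/(2v)$ and integrate over $v$:
$$\int_0^\infty\Psi_\pi(v)\,dv\le\frac12\int_0^\infty\varepsilon(\lambda)\,d\lambda+\frac12\int_0^\infty e(\lambda)\,d\lambda\le2F(0).\qquad\square$$

**7. Pickands constants and mixed moving maxima.** In this section $W$ is sample-continuous with stationary increments. The extremal coefficient of a cube is then finite and equals the supremum of the coefficients of its finite subsets. We write $k_v(t)=e^{-\gamma(t)/4v^2}$.

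PROOF OF THEOREM 4. Let $\pi_N$ be the uniform measure on a grid of mesh $R/N$ in $[0,R]^d$. By Lemma 7 and the continuity of $\gamma$,
$$\liminf_{N\to\infty}\Psi_{\pi_N}(v)\ge-\log\Big(R^{-2d}\iint_{[0,R]^{2d}}k_v(s-t)\,ds\,dt\Big)\ge d\log R-\log A(v).$$
If $A(\sqrt2)<\infty$, then (13) and Fatou's lemma give
$$\log\frac{\theta([0,R]^d)}{R^d}\ge-\frac12\log A(\sqrt2)-\frac12\int_0^1\log A(\sqrt2\,v)\,dv.\tag{14}$$
This proves the lower bound, which is trivial if $A(\sqrt2)=\infty$.

For $\delta>0$, let $\gamma^\delta(t)=\gamma(t)+\delta|t|^2$, and mark the corresponding objects with the superscript $\delta$. This variogram also belongs to a sample-continuous process, and $A^\delta$ is finite. By (14), $\log A^\delta$ is integrable on $(0,\sqrt2)$. Since $A\ge A^\delta$, the integrability assertion follows.

We turn to the upper bound. Let $Q=[-q,q]^d$, where $\delta q^2\ge1$. Outside $Q$ we have $\gamma^\delta\ge1$, and for $v\le1$ the ratio $k_v^\delta/k_1^\delta$ is a nonincreasing function of $\gamma^\delta$. Consequently,
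$$\frac{\int_{Q^c}k_v^\delta}{A^\delta(v)}\le\frac{\int_{Q^c}k_1^\delta}{\int_{\{\gamma^\delta\le1\}}k_1^\delta}=:\tau_q,\qquad0<v\le1.$$
Note that $\tau_q\to0$ as $q\to\infty$. Take $q$ so large that $\tau_q<1$.

Let $\nu$ be a finitely supported probability measure on $[0,R]^d$, and let $\mu$ be Lebesgue measure on $[-q,R+q]^d$. Then
$$\iint k_v^\delta\,d\nu\,d\mu\ge(1-\tau_q)A^\delta(v),\qquad\iint k_v^\delta\,d\mu\,d\mu\le(R+2q)^dA^\delta(v).$$
The Cauchy–Schwarz inequality for the positive definite kernel $k_v^\delta$ gives
$$\mathcal E_v(\nu)\ge\mathcal E_v^\delta(\nu)\ge\frac{(1-\tau_q)^2A^\delta(v)}{(R+2q)^d}.$$
By (4),
$$\log\theta([0,R]^d)\le d\log(R+2q)-2\log(1-\tau_q)-\int_0^1\log A^\delta(v)\,dv.$$
Subtract $d\log R$, and let first $R\to\infty$ and then $q\to\infty$. Finally let $\delta\downarrow0$ and use monotone convergence. $\square$

A mixed moving maxima representation of $\eta$ means that
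$$V(y)=\mathbb E\int_{\mathbb R^d}\max_ie^{G(t_i-s)-y_i}\,ds\tag{15}$$
for all finite sets of points, where $G$ is a measurable process with $\mathbb E\int e^G=1$; see [14, Section 5]. We shall use the following criterion [7, Theorem 3]: such a representation exists if and only if $\int e^{W(t)-\sigma^2(t)/2}dt<\infty$ almost surely.

PROOF OF COROLLARY 5. Suppose that (15) holds. Choose a half-open unit cube $Q$ with $b=\mathbb E\int_Qe^G>0$. For distinct $t_i\in\mathbb Z^d$ the cubes $t_i-Q$ are disjoint, so $V(0)\ge nb$. Hence $\mathcal H\ge b>0$.

If $\int e^{-c\gamma}=\infty$ for some $c>1/4$, then $A(v)=\infty$ on the interval $[1/(2\sqrt c),1]$. Theorem 4 then gives $\mathcal H=0$. If $\int e^{-\gamma/8}=A(\sqrt2)$ is finite, the lower bound in Theorem 4 is positive.

It remains to show that $1/4$ is optimal. For $\kappa>d$, consider
$$\gamma(t)=2\kappa\log(1+|t|^2)=2\kappa\int_0^\infty(1-e^{-z|t|^2})\,e^{-z}\,\frac{dz}z,\qquad W(0)=0.$$
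Here $\int e^{-c\gamma}=\infty$ for $c\le d/(4\kappa)$, and this bound tends to $1/4$ as $\kappa\downarrow d$. So it suffices to check that $\eta$ has a mixed moving maxima representation.

Let $S_j$ be the integral of $e^{W-\gamma/2}$ over the shell $2^j\le|t|<2^{j+1}$. Splitting the integral over $z$ at $4^{-j}$, we may write $W=N-N(0)+N'$ with independent Gaussian processes $N$ and $N'$. The process $N$ is stationary with variance $s_j=\kappa\log4^j+O(1)$. On the shell, $N'$ has bounded variance and $\gamma=2s_j+O(1)$. Thus
$$\mathbb E[e^{N(0)}S_j]=O(2^{jd}e^{-s_j/2})=O(2^{-j(\kappa-d)}).$$
For $0<p<1$, Hölder's inequality gives
$$\mathbb E S_j^p=O\big(2^{-pj(\kappa-d)}\,e^{p^2s_j/(2-2p)}\big).$$
This is summable when $p$ is small. Hence $\sum_jS_j<\infty$ almost surely, and the criterion applies. $\square$

**8. Trees are extremal.** Call a Gaussian vector *homogeneous* if the empirical distribution of $\gamma_{i1},\dots,\gamma_{in}$ does not depend on $i$. Stationary processes on finite groups are examples. In this case
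$$U(v)=\frac1n\sum_je^{-\gamma_{ij}/4v^2}$$
does not depend on $i$. Let $\pi$ be uniform. For every probability vector $\nu$ we have $\iint k_v\,d\nu\,d\pi=U(v)$, so $\mathcal E_v(\nu)\ge U(v)=\mathcal E_v(\pi)$ by the Cauchy–Schwarz inequality. Lemma 7 gives $\Psi_\pi(v)=\log C_v(T)=-\log U(v)$, and therefore
$$B_\gamma(0)=-\int_0^1\log U(v)\,dv,\qquad M=-\int_0^\infty\log U(v)\,dv.\tag{16}$$

Let $h_1,\dots,h_k$ and $\sigma_1,\dots,\sigma_k$ be positive, with $\sigma_1^2/h_1\ge\dots\ge\sigma_k^2/h_k$. Put
$$f(h,\sigma)=\begin{cases}\sigma\sqrt{2h}-\sigma^2/2,&\sigma^2\le2h,\\ h,&\sigma^2>2h.\end{cases}$$

THEOREM 13. *Suppose that a homogeneous Gaussian vector satisfies*
$$\frac1n\,\#\big\{j:\gamma_{ij}\le2(\sigma_{l+1}^2+\dots+\sigma_k^2)\big\}\ge e^{-(h_1+\dots+h_l)},\qquad l=0,\dots,k.\tag{17}$$
*Then*
$$\mathbb E\max_iW(t_i)\le\sum_{l=1}^k\sigma_l\sqrt{2h_l},\qquad\log\theta(T)\le\sum_{l=1}^kf(h_l,\sigma_l).\tag{18}$$
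*If $h_l$ and $\sigma_l^2$ are replaced by $Nh_l$ and $N\sigma_l^2$, then there are tree-indexed vectors satisfying (17) that attain both bounds up to a factor $1+o(1)$ as $N\to\infty$.*

Condition (17) concerns only the volumes of balls. The balls need not form nested partitions.

PROOF. By (17),
$$-\log U(v)\le\min_{0\le l\le k}\Big(h_1+\dots+h_l+\frac{\sigma_{l+1}^2+\dots+\sigma_k^2}{2v^2}\Big)=\sum_{l=1}^k\min\Big(h_l,\frac{\sigma_l^2}{2v^2}\Big).$$
The equality uses the ordering of the ratios $\sigma_l^2/h_l$. The $l$th term has integral $\sigma_l\sqrt{2h_l}$ over $(0,\infty)$ and $f(h_l,\sigma_l)$ over $(0,1)$. So (18) follows from (16) and the upper bounds in Theorems 2 and 3.

Now take a rooted tree of depth $k$ in which each vertex of level $l-1$ has $m_l=\lfloor e^{Nh_l}\rfloor$ children. Attach independent centered Gaussian variables to the edges, with variance $N\sigma_l^2$ at level $l$. Let $W$ at a leaf be the sum along the path from the root. This vector is homogeneous and satisfies (17) with the rescaled parameters.

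Follow the path that takes the largest increment at each level. With independent standard Gaussian $\xi_j$, we obtain
$$\mathbb E\max W\ge\sum_l\sqrt N\sigma_l\,\mathbb E\max_{j\le m_l}\xi_j,\qquad\theta(T)\ge\prod_l\mathbb E\max_{j\le m_l}e^{\sqrt N\sigma_l\xi_j-N\sigma_l^2/2}.$$
Since $\mathbb E\max_{j\le m}\xi_j\sim\sqrt{2\log m}$, the first bound in (18) is attained. If $\sigma_l^2\le2h_l$, Jensen's inequality shows that the logarithm of the $l$th factor is at least $Nf(h_l,\sigma_l)+o(N)$. That factor is nondecreasing in $\sigma_l$, by conditional Jensen. So the same estimate holds if $\sigma_l^2>2h_l$. $\square$

This also completes the proofs of Theorems 2 and 3. Take $k=1$, $h_1=1$ and $\sigma_1^2=2$. Then $\mathbb E\max W\sim M$ and $\log V(0)\sim B_\gamma(0)\sim N$. On the other hand, $B_{c\gamma}(0)\le(2\sqrt c-c)N$ for $c<1$, and $2\sqrt c-c<1$.

**9. Extensions and remarks.**

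REMARK 14. The method also works at positive temperature. For a homogeneous vector and $\beta>0$,
$$\mathbb E\log\frac1n\sum_ie^{\beta W(t_i)}\le-\beta\int_{1/\beta}^\infty\log U(v)\,dv.\tag{19}$$
To see this, take $X=\xi$ and, given $\xi$, choose $J=i$ with probability proportional to $e^{\beta W(t_i)}$. The left-hand side is at most $\beta\,\mathbb E\langle\xi,a_J\rangle-I(J;\xi)$. Now use (10) with $D(X)=0$ and $\alpha\to0$, followed by Lemma 7.

Under (17), the right-hand side of (19) is at most
$$\beta\sum_l\int_{1/\beta}^\infty\min(h_l,\sigma_l^2/2v^2)\,dv,$$
which is the free energy of the generalized random energy model [3]. Derrida and Gardner [6] approximated a spin glass by the hierarchical model with the same pair correlations. Inequality (19) shows that, for homogeneous Gaussian models, this approximation is an upper bound at every temperature.

REMARK 15. The classical Pickands constant corresponds to $\gamma(t)=2|t|^\alpha$ with $0<\alpha\le2$. Here $A(v)=\omega_d\Gamma(1+d/\alpha)(2v^2)^{d/\alpha}$, where $\omega_d$ is the volume of the unit ball. Theorem 4 gives, in every dimension,
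$$(e/4)^{d/\alpha}\le\omega_d\,\Gamma(1+d/\alpha)\,\mathcal H\le(e^2/2)^{d/\alpha}.$$
For $d=1$ and small $\alpha$, the upper bound improves on that of Shao [18]. In the same range, Harper's lower bound [12] is better than ours.

REMARK 16. Only the upper bounds are shown to be optimal. We have not determined the best constants that can replace $1/8$ in Theorem 2 and $1/2$ in Theorem 3.
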